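# Random reflections solve the many-sphere Stokes problem in nearly linear time, for arbitrarily small gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stokes resistance problem for $N$ spheres in $\mathbb R^3$. The spheres may be arbitrarily close, and only nearby spheres need to have comparable radii. We prove that the one-level method of reflections, with one- and two-sphere corrections taken in random order, converges at a rate per sweep independent of $N$, the positions, and the gaps. It needs no coarse space and no relaxation parameter. We then prove that a fully discrete version computes the boundary density, forces, and torques to relative accuracy $\varepsilon$ in $N\operatorname{polylog}(\Lambda/\varepsilon)$ operations, where $\Lambda$ is the diameter of the configuration divided by the smallest radius or gap. The same results hold for the Laplace problem.

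## 1. Introduction

We prove that the Stokes flow generated by $N$ spheres with prescribed velocities can be computed in nearly linear time, at a cost polylogarithmic in both the accuracy and the smallest gap. The solver is the method of reflections, which removes the boundary error on one small part of the boundary at a time [10, 19].

Two effects make this problem difficult. Long-range interactions cause iteration counts to grow with the number of particles, and growth like $N^{1/3}$ is reported in [2]. Narrow gaps require fine resolution and slow the iteration further [6, 7]. Fast summation [3, 16] reduces the cost of an iteration, but not the number of iterations. Linear complexity has been proved for dielectric spheres with a fixed minimal separation [5], where the integral equation is of the second kind. For near contacts, two-body corrections have a long history [8, 13], and a recent two-body preconditioner performs well in planar experiments [7].

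Coarse corrections for the method of reflections were introduced in [10]. Park [21] constructed a symmetric two-level preconditioner whose condition number is $O(\beta^{-2})$ for Laplace and $O(\beta^{-6})$ for Stokes, where $\beta$ is the relative separation. Its coarse problem is a dense system with $N$ or $3N$ unknowns. That paper leaves open how to solve the coarse problem efficiently, how to treat nearly touching boundaries, and how to order successive corrections.

For spheres, we resolve these questions together by removing the coarse problem and choosing the order at random. Our geometric assumption admits every configuration of equal spheres, and every configuration of spheres admitted in [21]. We prove two results.

- Each correction reduces the expected error energy by a factor $1-c/N$, with $c$ independent of $N$ and the gaps (Theorem 3.4).
- Relative accuracy $\varepsilon$ is reached in $O(N\log^q(\Lambda/\varepsilon))$ operations, where $q$ is an absolute constant (Theorem 5.3). This count includes discretization, quadrature, and the iteration.

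To our knowledge, no nearly linear bound had been proved for this problem with either growing $N$ or shrinking gaps left unrestricted by the other.

The reason for the first result is that long-range interactions create only *large* eigenvalues of the block-preconditioned operator. Randomized subspace correction is insensitive to these, since it needs only a stable decomposition. This property of the randomized method is known [17, 20, 22]. For separated holes, combining it with a lemma of [21] already gives scalability (Remark 3.5). The main work here is to obtain a decomposition and a discretization that remain effective as the gaps close, and to implement each correction at polylogarithmic cost.

Several further ideas are borrowed. Random projections were combined with a dynamic data structure for graph Laplacians in [18], and our data structure is the tree code of [3]. We prove analyticity in the gaps by the parameter trick of [1, 14]; see [12] for derivative estimates of fixed order. The singular quadrature follows the geometric subdivision of [9].

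Section 2 describes the problem and the randomized method, and Section 3 proves its uniform convergence. Section 4 treats the Galerkin discretization. Section 5 gives the implementation and the complexity bound, and Section 6 concludes.

### 1.1. Notation

We write $|v|_1=\|\nabla v\|_{L^2(\mathbb R^3)}$. The positive constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$, $\simeq$, and $O(\cdot)$, depend only on the parameter $\kappa$ of Assumption 3.1. The symbol $\operatorname{poly}(x)$ denotes a quantity at most $Cx^q$ with $q$ absolute. An operation is an arithmetic operation or comparison on real numbers, an evaluation of an elementary function or of the integer part, or a draw of a uniformly random index.

## 2. The method of reflections

In this section, we state the problem, recall its dual formulation from [21], and introduce the randomized iteration.

### 2.1. Model problem

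Let $O_i=B(x_i,a_i)$, $1\le i\le N$, be balls with $d_{ij}=\operatorname{dist}(O_i,O_j)>0$ for $i\ne j$. Let $\Gamma_i=\partial O_i$ have outward normal $n_i$, and put $\Gamma=\bigcup_i\Gamma_i$ and $\Omega_{\rm p}=\mathbb R^3\setminus\bigcup_i\overline O_i$. We consider
$$
-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\quad\text{in }\Omega_{\rm p},\qquad u=g_i\ \text{ on }\Gamma_i,\qquad u\to0\ \text{ at infinity}, \tag{2.1}
$$
where $g_i\in H^{1/2}(\Gamma_i)^3$ has zero flux. The *resistance problem* is the case where each $g_i$ is a rigid motion.

We scale so that $\operatorname{diam}\Gamma=1$, and fix $\Lambda\ge2$ such that all $a_i$ and $d_{ij}$ are at least $1/\Lambda$. In particular, $N\lesssim\Lambda^3$.

### 2.2. The dual formulation

Let $X=\{v\in L^6(\mathbb R^3)^3:|v|_1<\infty\}$, and let $V$ be its divergence-free subspace. A density $\mu\in H^{-1/2}(\Gamma)^3$ determines $u(\mu)\in V$ and $p(\mu)\in L^2(\mathbb R^3)$ through
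$$
\langle\mu,v\rangle=\int_{\mathbb R^3}\nabla u(\mu):\nabla v-p(\mu)\operatorname{div}v,\qquad v\in X. \tag{2.2}
$$
Explicitly, $u(\mu)=G*\mu$ with $G(x)=\frac1{8\pi}(|x|^{-1}I+|x|^{-3}xx^t)$. Define
$$
(\mu,\mu')_S=\langle\mu,u(\mu')\rangle,\qquad \|\mu\|_S=|u(\mu)|_1=\sup_{0\ne v\in V}\frac{\langle\mu,v\rangle}{|v|_1}.
$$
Adding a multiple of $n_i$ to $\mu$ leaves $u(\mu)$ unchanged and shifts the pressure by a constant in $O_i$ only. We set $W^*=H^{-1/2}(\Gamma)^3/\operatorname{span}\{n_1,\dots,n_N\}$.

The trace theorem gives $\|\mu\|_S\le\Lambda^C\|\mu\|_{H^{-1/2}}$. Conversely, each class in $W^*$ has a representative with
$$
\|\mu\|_{H^{-1/2}(\Gamma)}+\|p(\mu)\|_{L^2}\le\Lambda^C\|\mu\|_S. \tag{2.3}
$$
To see this, extend a trace $w$ of zero flux on $\Gamma_i$ to a divergence-free field on $B(x_i,2a_i)$. Write the extension as the curl of an $H^2$ potential, and cut the potential off within distance $1/(3\Lambda)$ of $O_i$, as in [21, Lemma 4.4]. The resulting field lies in $V$ and has norm at most $\Lambda^C\|w\|_{H^{1/2}}$. Duality bounds $\mu$, and (2.2) then bounds $p(\mu)$.

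Thus $W^*$ is a Hilbert space with inner product $(\cdot,\cdot)_S$. The solution of (2.1), extended as a Stokes flow into each ball, is $u=u(\lambda)$, where
$$
(\lambda,\mu)_S=\langle\mu,g\rangle,\qquad\mu\in W^*.
$$

### 2.3. Random reflections

Let $\mathcal B$ be a family of subsets of $\{1,\dots,N\}$, called blocks, and put $\Gamma_b=\bigcup_{i\in b}\Gamma_i$. Let $\mathcal H_bw\in V$ be the field of least energy with trace $w$ on $\Gamma_b$. Computing it involves only the spheres in $b$.

**Algorithm 1** (Random method of reflections). Set $u^{(0)}=0$. For $n=0,1,\dots$, draw $b\in\mathcal B$ uniformly and independently, and set
$$
u^{(n+1)}=u^{(n)}+\mathcal H_b\big((g-u^{(n)})|_{\Gamma_b}\big).
$$

Let $W_b^*\subset W^*$ consist of the classes of densities supported on $\Gamma_b$, and let $\Pi_b$ be the orthogonal projection onto $W_b^*$. Since $u(\Pi_b\mu)=\mathcal H_b(u(\mu)|_{\Gamma_b})$, we have $u^{(n)}=u(\lambda^{(n)})$ with
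$$
\lambda^{(n+1)}=\lambda^{(n)}+\Pi_b(\lambda-\lambda^{(n)}).
$$
We use the following standard estimate [17, 20, 22], with an added perturbation term.

**Lemma 2.1.** *Let $\Pi_b$, $b\in\mathcal B$, be orthogonal projections in a Hilbert space. Suppose that every $e$ can be written as $\sum_be_b$ with $e_b\in\operatorname{ran}\Pi_b$ and $\sum_b\|e_b\|^2\le C_0\|e\|^2$. Suppose also that $\|e^{(n+1)}-(I-\Pi_{b_n})e^{(n)}\|\le\eta$, where $b_n$ is uniform and independent of $e^{(n)}$. Then*
$$
\big(\mathbb E\|e^{(n)}\|^2\big)^{1/2}\le\Big(1-\frac1{C_0|\mathcal B|}\Big)^{n/2}\|e^{(0)}\|+n\eta .
$$

*Proof.* We have
$$
\|e\|^2=\sum_b(\Pi_be,e_b)\le\Big(C_0\sum_b\|\Pi_be\|^2\Big)^{1/2}\|e\|.
$$
Hence the average over $b$ of $\|e-\Pi_be\|^2=\|e\|^2-\|\Pi_be\|^2$ is at most $(1-(C_0|\mathcal B|)^{-1})\|e\|^2$. Minkowski's inequality and induction finish the argument. ∎

## 3. Geometric assumptions and uniform convergence

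In this section, we construct a stable decomposition whose constant does not depend on the gaps. The pressure in a narrow gap is not uniformly controlled by the local energy. We therefore choose cutoffs that are constant there.

### 3.1. Geometric assumptions

We assume the following for the rest of the paper.

**Assumption 3.1.** There is $\kappa\ge1$ such that $a_i\le\kappa(a_j+d_{ij})$ for all $i\ne j$.

This condition places no lower bound on the gaps. It holds for arbitrary positions if all ratios of radii are at most $\kappa$. For arbitrary radii, it holds with $\kappa=1/\beta$ under the separation condition of [21].

Put $\tau=10^{-3}/\kappa$ and $m_{ij}=\min\{a_i,a_j\}$. We call $\{i,j\}$ a *contact* if $d_{ij}\le\tau^3m_{ij}$. **The blocks are all singletons and all contacts.**

At a contact, we use coordinates $(x',x_3)$ with origin at the midpoint $o_{ij}$ of the gap and $x_3$-axis through the centers. Set
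$$
\rho=|x'|,\qquad r_{ij}=\tau m_{ij},\qquad Z_{ij}(t)=\{\rho<tr_{ij},\ |x_3|<tr_{ij}\}.
$$
In $Z_{ij}(4)$, the two spheres are graphs $x_3=z_\pm(x')$ with $|z_\pm|<r_{ij}/8$ and
$$
h:=z_+-z_-\simeq d_{ij}+\rho^2/m_{ij}. \tag{3.1}
$$
We also set $O_i^+=B(x_i,(1+\tau^4)a_i)$.

**Lemma 3.2.**

1. *At a contact, $a_i\le2\kappa a_j$, and $Z_{ij}(4)$ meets no third ball. The cylinders $Z_{ij}(4)$ are pairwise disjoint. Each sphere has $O(1)$ contacts, so $|\mathcal B|\simeq N$.*
2. *At a contact, $O_i^+\cap O_j^+\subset Z_{ij}(1/8)$. For all other pairs, $d_{ij}>2\tau^4\max\{a_i,a_j\}$.*

*Proof.* The bound on the radii follows from Assumption 3.1. Write $m=m_{ij}$ and $\varrho=m/(2\kappa)$. Suppose that a third ball $O_k$ meets $B(o_{ij},\varrho/10)$. Then $a_k\ge a_i/\kappa-d_{ik}\ge\varrho$. Each of $O_i,O_j,O_k$ therefore contains a ball of radius $\varrho$ centered within $1.1\varrho$ of $o_{ij}$. Two of these centers are at distance at most $1.1\sqrt3\,\varrho<2\varrho$, which is impossible.

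We have $Z_{ij}(4)\subset B(o_{ij},6\tau m)$. If it meets $Z_{kl}(4)$ and $m_{kl}\le m$, then $O_k$ and $O_l$ meet $B(o_{ij},13\tau m)\subset B(o_{ij},\varrho/10)$. Hence $\{k,l\}=\{i,j\}$. Counting volumes bounds the number of contacts of a sphere.

For the second claim, a point of $O_i^+$ on the side of the plane $x_3=0$ containing $O_j$ satisfies $\rho^2+2a_i|x_3|<3\tau^4a_i^2$. It thus lies in $Z_{ij}(1/8)$, and the other side is symmetric. Finally, suppose that $a_i\ge a_j$ and $d_{ij}\le2\tau^4a_i$. Then $a_j\ge a_i/(2\kappa)$, so $d_{ij}\le\tau^3a_j$ and the pair is a contact. ∎

### 3.2. A stable decomposition

In what follows, sums and unions over $j$ run over the contacts of $i$. Define the fluid regions
$$
\omega_i=O_i^+\setminus\Big(\overline O_i\cup\bigcup_j\overline{Z_{ij}(1/4)}\Big),\qquad
\omega_{ij}=\{r_{ij}/4<\rho<4r_{ij},\ z_-<x_3<z_+\}.
$$
The first is a shell of thickness $\simeq a_i$ with $O(1)$ well-separated cylindrical holes. The second is a ring whose width and thickness are $\simeq a_i$, by (3.1). After scaling by $1/a_i$, each is a union of $O(1)$ bounded domains that are star-shaped with respect to balls of radius $\simeq1$ and are linked by overlaps of volume $\simeq1$.

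Let $(u,p)=(u(\mu),p(\mu))$ for a density $\mu$, and let $\omega$ be one of $O_i,\omega_i,\omega_{ij}$. Since $\nabla p=\Delta u$ in $\omega$, the solvability of the divergence equation on such domains [15, Section III.3] gives
$$
\|p-\bar p_\omega\|_{L^2(\omega)}\lesssim\|\nabla u\|_{L^2(\omega)}, \tag{3.2}
$$
where $\bar p_\omega$ is the mean over $\omega$. Put
$$
T_i=O_i\cup\omega_i\cup\bigcup_j\omega_{ij},\qquad U_i=T_i\cup\bigcup_jZ_{ij}(4).
$$
For a block $b$, let $T_b$ and $U_b$ be the unions of these sets over $i\in b$. By Lemma 3.2, the sets $U_b$ have bounded overlap.

We next choose cutoffs. Fix a smooth $\vartheta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $\zeta_i\in C_c^\infty(O_i^+)$ equal to $1$ on $\overline O_i$, with $|\nabla\zeta_i|\lesssim1/a_i$. Define
$$
\chi_{ij}=\vartheta(\rho/r_{ij})\,\vartheta(|x_3|/r_{ij}),\qquad \chi_i=\zeta_i\Big(1-\sum_j\chi_{ij}\Big).
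$$
Then $\sum_b\chi_b=1$ on $\Gamma$, and $\chi_b=0$ on $\Gamma\setminus\Gamma_b$. Up to null sets, $\chi_b$ vanishes outside $U_b$ and $\nabla\chi_b$ vanishes outside $T_b$.

**Lemma 3.3.** *Every class in $W^*$ has a representative $\mu$ with the following property. If $b\in\mathcal B$, and $v\in X$ vanishes outside $U_b$ and is divergence-free outside $T_b$, then*
$$
|\langle\mu,v\rangle|\lesssim\|\nabla u(\mu)\|_{L^2(U_b)}|v|_1. \tag{3.3}
$$
*Moreover, $\sum_b\|\chi_b\mu\|_S^2\lesssim\|\mu\|_S^2$.*

*Proof.* Add multiples of the normals so that $\bar p_{O_i}=\bar p_{\omega_i}$ for every $i$. The regions $\omega_i$ and $\omega_{ij}$ overlap in a volume $\simeq a_i^3$. Hence (3.2) gives, for each block $b$, a constant $p_b$ with
$$
\|p-p_b\|_{L^2(T_b)}\lesssim\|\nabla u(\mu)\|_{L^2(T_b)}.
$$
Since $\int\operatorname{div}v=0$, we may replace $p$ by $p-p_b$ in (2.2). This proves (3.3).

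For $v\in V$, the field $\chi_bv$ is admissible in (3.3), because $\operatorname{div}(\chi_bv)=\nabla\chi_b\cdot v$. The Hölder and Sobolev inequalities give
$$
|\chi_bv|_1\lesssim|v|_1+\|\nabla\chi_b\|_{L^3}\|v\|_{L^6}\lesssim|v|_1.
$$
Thus $\|\chi_b\mu\|_S\lesssim\|\nabla u(\mu)\|_{L^2(U_b)}$. We sum the squares and use the bounded overlap. ∎

Lemmas 2.1 and 3.3 yield the first main result.

**Theorem 3.4.** *Under Assumption 3.1, the iterates of Algorithm 1 satisfy*
$$
\mathbb E\,|u-u^{(n)}|_1^2\le(1-c/N)^n\,|u|_1^2,
$$
*where $c>0$ depends only on $\kappa$.*

**Remark 3.5.** In the setting of [21], with separated Lipschitz holes in a bounded domain, no pair corrections are needed. Lemma 4.5 of [21] gives $C_0\lesssim\beta^{-\nu}$ for single-hole blocks, where $\nu=1$ for Laplace and $\nu=3$ for Stokes. The classical method in random order therefore needs $O(\beta^{-\nu}\log(1/\varepsilon))$ sweeps of $N$ corrections. This equals the conjugate gradient iteration bound for the two-level preconditioner of [21].

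**Remark 3.6.** A fixed cyclic order does not give a uniform contraction per sweep (compare [23]). Take a cubic array of equal, well-separated spheres, and let $\mu$ be the same constant vector on all of them. Write $S=D+E+E^*$, with $D$ block diagonal and $E$ strictly triangular in the chosen order. Since $G(x)\ge I/(8\pi|x|)$, we have $\sigma:=\|\mu\|_S^2/\|\mu\|_D^2\gtrsim N^{2/3}$. Also, $\|E^*\mu\|_{D^{-1}}\ge\frac12(\sigma-1)\|\mu\|_D$ by the Cauchy–Schwarz inequality. The Xu–Zikatanov identity [24] then shows that the squared energy norm of the error operator of one sweep is at least $1-4/\sigma$, for every order.

## 4. Galerkin discretization

In this section, we show that polylogarithmically many unknowns per sphere suffice, and that the decomposition survives discretization. From now on, each $g_i$ is an affine divergence-free field, which includes rigid motions.

### 4.1. Discrete spaces

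At a contact, let $K$ be the largest integer with $2^{-K}r_{ij}\ge\sqrt{d_{ij}m_{ij}}$. Then $2\le K\lesssim\log\Lambda$. The circles $\rho=2^{-k}r_{ij}$, $-1\le k\le K$, divide each of the two components of $\Sigma_{ij}=\Gamma\cap Z_{ij}(2)$ into rings and a central cap. These sets, together with the sets $\Sigma_i=\Gamma_i\setminus\bigcup_j\Sigma_{ij}$, are called *pieces*. The size $s_P$ of a piece $P$ is its outer radius if it is a ring or cap, and is $a_i$ if $P=\Sigma_i$.

For $\ell\ge1$, consider the densities that agree on each piece with a vector polynomial of degree at most $\ell$. They include the normals $n_i$, and we denote their image in $W^*$ by $W_\ell^*$. There are $O(\ell^2\log\Lambda)$ unknowns per sphere. The Galerkin solution $\lambda_\ell$ is the orthogonal projection of $\lambda$ onto $W^*_\ell$.

**Lemma 4.1.** *For a class in $W_\ell^*$, the representative $\mu$ of Lemma 3.3 satisfies*
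$$
\mu=\sum_b1_{\Sigma_b}\mu,\qquad\sum_b\|1_{\Sigma_b}\mu\|_S^2\lesssim\ell^6\|\mu\|_S^2 .
$$

*Proof.* Call a piece *coarse* if it is some $\Sigma_i$ or an outermost ring. Let $P\subset\Gamma_i$ be coarse, and put $\mu_P=\sup_P|\mu|$. Every point of $\overline P$ is the vertex of a geodesic sector in $\overline P$ with radius $\simeq a_i$ and angle $\simeq1$.

On a great circle, the polynomial defining $\mu|_P$ is a trigonometric polynomial of degree at most $\ell$. Videnskii's inequality [4] bounds the derivative of such a polynomial on an arc of angle $\simeq1$ by $C\ell^2$ times its maximum on the arc. Hence $|\nabla_\Gamma\mu|\lesssim\ell^2\mu_P/a_i$ on $P$. It follows that $\mu\cdot e\ge\mu_P/2$, for some unit vector $e$, on a disc in $P$ of radius $\sigma\simeq a_i\ell^{-2}$. We may take $\sigma<\tau^4a_i$.

Apply (3.3) to $v=\varphi e$, where $\varphi\ge0$ is a bump of height one and radius $\sigma/2$ centered on this disc. We obtain $\mu_P\sigma^2\lesssim\sigma^{1/2}\|\nabla u(\mu)\|_{L^2(U_i)}$, and therefore
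$$
a_i\|\mu\|_{L^2(P)}^2\lesssim\ell^6\|\nabla u(\mu)\|_{L^2(U_i)}^2. \tag{4.1}
$$

The density $(1_{\Sigma_b}-\chi_b)\mu$ is supported on $O(1)$ coarse pieces in $\Gamma_b$ and is bounded pointwise by $|\mu|$. The trace and Sobolev inequalities give $\|f\|_S^2\lesssim a_i\|f\|_{L^2(\Gamma_i)}^2$ for densities $f$ on $\Gamma_i$. The claim now follows from (4.1), Lemma 3.3, and the bounded overlap. ∎

### 4.2. Approximation of the boundary density

The next lemma gives a radius of analyticity proportional to the size of a piece, even where the gap is much thinner than the piece.

**Lemma 4.2.** *Let $\lambda$ be represented as in (2.3), and let $x_0$ lie in a piece $P\subset\Gamma_i$. Write $\Gamma_i$ near $x_0$ as a graph over the plane $x_3=0$ of the contact if $P$ is a ring or cap, and over the tangent plane if $P=\Sigma_i$. Then $\lambda$ extends holomorphically to the complex ball $|x'-x_0'|<cs_P$, where it is bounded by $\Lambda^C|u|_1$.*

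*Proof.* Normalize $|u|_1=1$, so that $\|p\|_{L^2}\le\Lambda^C$. In each $O_k$, we have $u=g_k$ and $p$ is constant. The coefficients of $g_k$ are thus at most $\Lambda^C$, by the Sobolev inequality. The contribution of $O_i$ to (2.2) is a polynomial density on $\Gamma_i$ with coefficients at most $\Lambda^C$. It remains to treat the contribution $\lambda^+$ of the fluid side, which is smooth by standard boundary regularity.

*Step 1: a family of deformations.* Let $s=cs_P$ with $c$ small, and let $x_3=z_-(x')$ describe $\Gamma_i$, with the fluid above it. For a ring or cap, let $h$ be the gap function (3.1). For $P=\Sigma_i$, let $h\equiv s$. Define
$$
\xi=\frac{x_3-z_-(x')}{h(x')},\qquad Q=\{|x'-x_0'|<s,\ 0<\xi<1\}\subset\Omega_{\rm p}.
$$
The bottom face of $Q$ lies on $\Gamma_i$. For a ring or cap, the top face lies on $\Gamma_j$, and $s_P\simeq|x_0'|+\sqrt{d_{ij}m_{ij}}$.

Put $h_0=h(x_0')$. In both cases, $z_-$ and $h$ are holomorphic for $|x'-x_0'|<3s$, and there
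$$
|\nabla z_-|\lesssim1,\qquad|h-h_0|\le h_0/2,\qquad h_0\lesssim s .
$$
Cauchy's estimates then give $|\nabla\xi|+s|\nabla^2\xi|\lesssim1/h_0$ in $Q$.

Choose a cutoff $\chi$ on $\overline Q$ with $|\nabla^k\chi|\lesssim s^{-k}$ for $k\le2$. We require that $\chi=1$ where $|x'-x_0'|\le s/2$ and $\xi\le1/2$, and that $\chi=0$ near the faces not lying on $\Gamma$. For a ring or cap, we take $\chi$ to depend only on $x'$. For small $t\in\mathbb C^2$, put
$$
y'=x'+s\chi(x)t,\qquad\Phi_t(x)=\big(y',\,z_-(y')+\xi(x)h(y')\big).
$$
For $k\le2$, the $k$th derivatives of $z_-(y')-z_-(x')$ are $O(|t|s^{1-k})$, and those of $h(y')-h(x')$ are $O(|t|h_0s^{-k})$. Consequently,
$$
|\nabla\Phi_t-I|+s|\nabla^2\Phi_t|\lesssim|t|. \tag{4.2}
$$
For small real $t$, the map $\Phi_t$ is a diffeomorphism of $\overline Q$. It preserves $\xi$ and is the identity near the faces not lying on $\Gamma$.

*Step 2: holomorphic dependence on $t$.* Put $J_t=\det\nabla\Phi_t$ and $M_t=J_t^{-1}\nabla\Phi_t$. For real $t$, the Piola transform $v^t=M_t^{-1}(v\circ\Phi_t)$ satisfies $\operatorname{div}v^t=J_t(\operatorname{div}v)\circ\Phi_t$. The Stokes equations become
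$$
A_t(u^t,w)=\int_Q(p\circ\Phi_t)\operatorname{div}w,\qquad w\in H_0^1(Q)^3, \tag{4.3}
$$
where
$$
A_t(v,w)=\int_QJ_t\,\big[\nabla(M_tv)(\nabla\Phi_t)^{-1}\big]:\big[\nabla(M_tw)(\nabla\Phi_t)^{-1}\big].
$$
This form is holomorphic in $t$. On $H_0^1(Q)^3$, the inequality $\|v\|_{L^2}\lesssim s\|\nabla v\|_{L^2}$ and (4.2) give
$$
|A_t(v,w)-A_0(v,w)|\lesssim|t|\,\|\nabla v\|_{L^2}\|\nabla w\|_{L^2}.
$$
Thus $\operatorname{Re}A_t(v,\bar v)\ge\frac12\|\nabla v\|_{L^2}^2$ on a complex ball $|t|<c$, whose radius is independent of the gap.

We now lift the boundary data. If $P=\Sigma_i$, set $\hat g=g_i$. Otherwise write $g_k=\operatorname{curl}\psi_k$ with $\psi_k$ quadratic, and set
$$
\hat g=\operatorname{curl}\big(\psi_i+(3\xi^2-2\xi^3)(\psi_j-\psi_i)\big).
$$
Then $\hat g$ is divergence-free and equals $u$ on the faces lying on $\Gamma$. Since $\xi\circ\Phi_t=\xi$ and $|h(y')|\ge h_0/2$, the transform $\hat g^t$ is holomorphic in $t$, with $H^1(Q)$ norm at most $\Lambda^C$.

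For real $t$, the field $w_t=u^t-\hat g^t-(u-\hat g)$ is divergence-free and lies in $H_0^1(Q)^3$. By (4.3), it satisfies
$$
A_t(w_t,w)=-A_t(\hat g^t+u-\hat g,w)
$$
for all divergence-free $w\in H_0^1(Q)^3$. By the Lax–Milgram theorem, this problem has a unique solution for complex $|t|<c$, depending holomorphically on $t$. Hence $u^t$ extends holomorphically, with $\|u^t\|_{H^1(Q)}\le\Lambda^C$.

The divergence has a right inverse of norm at most $\Lambda^C$ on the mean-zero functions in $L^2(Q)$, obtained by a Piola transform from a fixed cylinder. Therefore (4.3) extends $p\circ\Phi_t$ holomorphically modulo constants. The constant is fixed by $\int_QJ_t(p\circ\Phi_t)=\int_Qp$, and the extension has $L^2(Q)$ norm at most $\Lambda^C$.

*Step 3: the density.* Let $\varphi(x')$ be a $C^1$ vector field supported in $|x'-x_0'|<s/2$. For real $t$, define $v$ by $v\circ\Phi_t=\varphi(x')\vartheta(4\xi)$. Put $f=\lambda^+(1+|\nabla z_-|^2)^{1/2}$. Then
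$$
\int f(x'+st)\cdot\varphi(x')\,dx'=\int_Q\nabla u:\nabla v-p\operatorname{div}v .
$$
Change variables by $\Phi_t$ on the right. Step 2 shows that the result extends holomorphically to $|t|<c$ and is bounded by $\Lambda^C\|\varphi\|_{C^1}$. Cauchy's estimates give
$$
\Big|\int\partial^\gamma f\cdot\varphi\,dx'\Big|\le\Lambda^C\,\gamma!\,(C/s)^{|\gamma|}\|\varphi\|_{C^1}
$$
for every multi-index $\gamma$. Sobolev embedding costs a fixed number of derivatives, and turns this into $|\partial^\gamma f|\le\Lambda^C\gamma!(C/s)^{|\gamma|}$ for $|x'-x_0'|<s/4$. The area factor is holomorphic and bounded away from zero near $x_0'$, so the lemma follows. ∎

**Proposition 4.3.** *We have $\|\lambda-\lambda_\ell\|_S\le\Lambda^Ce^{-c\sqrt\ell}\,|u|_1$.*

*Proof.* Fix a piece $P$ and extend $\lambda$ constantly along the normals. Multiply it by a cutoff of Gevrey order two that equals one on $P$ and is supported within distance $cs_P$ of $P$. By Lemma 4.2, the product $f$ satisfies
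$$
|\partial^\gamma f|\le\Lambda^C|u|_1\,(Ck^2/s_P)^k,\qquad|\gamma|=k\ge1,
$$
and is supported in a cube of side $Cs_P$. Jackson's theorem gives a polynomial of degree at most $\ell$ with uniform error at most $\Lambda^C|u|_1(Ck^2/\ell)^k$ for $k\le c\sqrt\ell$. Choose $k$ to be a small multiple of $\sqrt\ell$. We conclude by using $\|\cdot\|_S\le\Lambda^C\|\cdot\|_{L^\infty(\Gamma)}$ and the best approximation property of $\lambda_\ell$. ∎

## 5. Computational complexity

In this section, we implement one correction at polylogarithmic cost and prove the complexity theorem.

### 5.1. Basis and quadrature

On each piece in $\Gamma_i$, use the monomials $\hat x^\gamma e_k$ with $\hat x=(x-x_i)/a_i$, $|\gamma|\le\ell$, $\gamma_3\le1$, and $1\le k\le3$. On $\Sigma_i$, omit $\hat x_1e_1$. This removes $n_i$ from the span and gives a basis of $W_\ell^*$. The coefficient vector $\mathbf c$ of $\mu\in W^*_\ell$ satisfies
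$$
\Lambda^{-C\ell}|\mathbf c|\le\|\mu\|_S\le\Lambda^{C\ell}|\mathbf c|. \tag{5.1}
$$

The upper bound is immediate. For the lower bound, take the representative in (2.3). Each piece contains a disc of radius $\Lambda^{-C}$. Testing with a bump, as in Lemma 4.1, bounds the polynomial on this disc by $(\ell\Lambda)^C\|\mu\|_S$. Chebyshev's growth estimate along great circles extends the bound to all of $\Gamma_i$, and hence to the coefficients, at a cost of $\Lambda^{C\ell}$. Subtracting multiples of the normals to remove the omitted monomials preserves this bound.

We use tensor Clenshaw–Curtis rules with $n$ nodes per variable. Suppose that an integrand on a box is holomorphic and bounded by $A$ when each variable ranges over a complex neighborhood of its interval of relative width $c$. Then the quadrature error is $O(Ae^{-cn})$ times the volume of the box.

**Lemma 5.1.** *Let $0<\eta<1/2$. The following can be computed in $\operatorname{poly}(\ell\log(\Lambda/\eta))$ operations per sphere.*

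1. *A set of nodes $Y_i\subset\Gamma_i$ and weights $w_\phi(y)$, $y\in Y_i$, for each basis function $\phi$ on $\Gamma_i$, with $\sum_y|w_\phi(y)|\lesssim1$. Whenever $i\ne j$ are not in contact, and $\phi,\phi'$ lie on $\Gamma_i,\Gamma_j$,*
$$
\Big|(\phi,\phi')_S-\sum_{x\in Y_i}\sum_{y\in Y_j}w_\phi(x)\cdot G(x-y)w_{\phi'}(y)\Big|\le\eta .
$$
2. *All remaining entries $(\phi,\phi')_S$, to absolute error $\eta$.*

*Proof.* Call a ring, a cap, or a whole sphere a *zone*. Write $1_{\Sigma_i}$ as $1_{\Gamma_i}$ minus the indicators of the contact caps. Each basis function is then a signed sum of $O(1)$ monomials restricted to zones.

On each zone, use the tensor rule in spherical coordinates about its axis. The monomials are bounded by $C^\ell$ in a fixed complex neighborhood of the parameter rectangle. If $i$ and $j$ are not in contact, Lemma 3.2 shows that $G(x-y)$ is holomorphic for $x$ and $y$ within $ca_i$ and $ca_j$ of the respective spheres. This proves the first claim. For the second, there are three cases.

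*The zones belong to different contacts.* Their distance is $\gtrsim a_i$ by Lemma 3.2, so the same rule applies.

*One zone is a whole sphere $\Gamma_j$.* Expand its density in vector spherical harmonics. On $\mathbb R^3\setminus O_j$, its potential is an explicit finite sum of polynomials times powers of $|x-x_j|^{-1}$ [11]. This expression is holomorphic and bounded by $C^\ell$ within complex distance $ca_j$ of that set. The rule applies to the remaining integral.

*The zones belong to the same contact.* Use polar coordinates $(\rho,\theta)$ and $(\rho',\theta')$ for $x'$ and $y'$. Since $|G(x-y)|\lesssim|x'-y'|^{-1}$, we may discard the regions $\rho<c\eta$ and $\rho'<c\eta$. Divide what remains into dyadic rings. For two rings whose radial intervals do not touch, we have $|x-y|\gtrsim\max\{\rho,\rho'\}$, and the tensor rule applies.

For two rings whose radial intervals touch or coincide, let $\varrho$ be the inner radius of the first, and substitute
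$$
\rho'=\rho+\varrho\sigma,\qquad\theta'=\theta+\psi,\qquad|\psi|\le\pi .
$$
Discard the square $|\sigma|,|\psi|<c\eta$, which contributes $O(\eta\varrho^3)$. Divide the rest of the $(\sigma,\psi)$ domain into $O(\log(1/\eta))$ rectangles. We choose each to have diameter $\lesssim\delta$, where $\delta$ is its distance from the origin, and so that the limits of $\rho$ are affine in $\sigma$ on it. Rescale the $\rho$-interval to $[0,1]$.

Let $h_*=h(\rho)$ if the rings lie on different spheres, and $h_*=0$ otherwise. On each resulting box,
$$
|x-y|\gtrsim\varrho\delta+h_* .
$$
Now perturb $\rho/\varrho$ and $\theta$ by complex amounts at most $c$, and $\sigma$ and $\psi$ by at most $c\delta$. By (3.1), the vector $x-y$ changes by $O(c(\varrho\delta+h_*))$. For small $c$, the integrand is therefore holomorphic and bounded by $C^\ell(\Lambda/\eta)^C$, and the tensor rule applies again. ∎

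### 5.2. A dynamic tree code

Enclose $\Gamma$ in a cube of side one and subdivide it dyadically until the leaves have side $\simeq1/\Lambda$ and at most $1/(8\Lambda)$. Call two nodes *close* if their leaves touch or coincide. Close nodes lie on the same sphere.

**Lemma 5.2.** *Let vectors $q_y$, initially zero, be attached to $n$ nodes. There is a data structure supporting each of the following in $\operatorname{poly}(\log(n\Lambda/\eta))$ operations: change one vector $q_y$; or, for a node $x$, evaluate*
$$
\sum_{y\text{ not close to }x}G(x-y)q_y
$$
*with error at most $\eta\sum_y|q_y|$.*

*Proof.* For each dyadic cube with center $z$, keep the moments $\sum_y(y-z)^\gamma q_y$, $|\gamma|\le k$, of the nodes it contains. Store only cubes that have been modified, in a search tree. Changing one vector affects $O(\log\Lambda)$ cubes.

A node $y$ that is not close to $x$ lies in exactly one cube with the following property: the cube does not touch the cube of the same size containing $x$, but their parents touch or coincide. There are $O(1)$ such cubes per level. For each of them, $|y-z|\le|x-z|/\sqrt3$. The Gegenbauer expansions of $|x-y|^{-1}$ and $|x-y|^{-3}$ show that the Taylor polynomial of degree $k$ of $y\mapsto G(x-y)$ about $z$ has error $O(\Lambda k^23^{-k/2})$. Its sum against the $q_y$ is determined by the stored moments. We take $k\simeq\log(\Lambda/\eta)$. ∎

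### 5.3. The complete algorithm

**Algorithm 2** (Discrete random reflections). Given $\ell$, $n$, and $\eta$:

1. Find the contacts, compute the quantities in Lemma 5.1, and compute the values $\langle\phi,g\rangle$ with the same quadrature rule. Set $\mu=0$.
2. Repeat $n$ times:
   - Draw $b\in\mathcal B$ uniformly.
   - Evaluate $\langle\phi,g-u(\mu)\rangle$ for all basis functions $\phi$ on $\Gamma_b$.
   - Solve the Galerkin system on $\Gamma_b$ with this right-hand side, and add the solution to $\mu$.
   - Update the vectors $q_y=\sum_\phi\mathbf c_\phi w_\phi(y)$ at the nodes on $\Gamma_b$.
3. Return $\tilde\lambda=\mu$.

To evaluate the residual on $\Gamma_i$, query the tree code at every node of $Y_i$. Subtract the included terms that come from $\Gamma_i$ and from the spheres in contact with it. Use the stored entries of Lemma 5.1(2) for those spheres instead.

For rigid data, let $\mathbf U\in\mathbb R^{6N}$ collect the linear and angular velocities. The forces and torques exerted on the fluid are
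$$
\mathbf F=\Big(\int_{\Gamma_i}\lambda,\ \int_{\Gamma_i}(x-x_i)\times\lambda\Big)_{i=1}^N=R\mathbf U,
$$
where the resistance matrix $R$ satisfies $\mathbf U^tR\mathbf U=|u|_1^2$. We write $\|\mathbf F\|_{R^{-1}}^2=\mathbf F^tR^{-1}\mathbf F$.

**Theorem 5.3.** *Suppose that Assumption 3.1 holds, that each $g_i$ is affine and divergence-free, and that $0<\varepsilon<1/2$. With suitable parameters, Algorithm 2 uses at most*
$$
C\,N\log^q(\Lambda/\varepsilon)
$$
*operations and returns a piecewise polynomial density $\tilde\lambda$ with*
$$
\mathbb E\,|u-u(\tilde\lambda)|_1^2\le\varepsilon^2|u|_1^2 .
$$
*Here $q$ is absolute and $C$ depends only on $\kappa$. For rigid data, the same cost yields forces and torques $\tilde{\mathbf F}$ with $\mathbb E\|\mathbf F-\tilde{\mathbf F}\|_{R^{-1}}^2\le\varepsilon^2\|\mathbf F\|_{R^{-1}}^2$.*

*Proof.* Put $L=\log(\Lambda/\varepsilon)$. By Proposition 4.3, we can choose $\ell\simeq L^2$ so that $\|\lambda-\lambda_\ell\|_S\le\frac\varepsilon4|u|_1$.

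With exact residuals and matrices, a step replaces $\lambda_\ell-\mu$ by its projection onto the orthogonal complement of the discrete block space. By Lemma 4.1, these spaces satisfy the hypothesis of Lemma 2.1 with $C_0\lesssim\ell^6$. Choose $n\simeq N\ell^6L$ so that
$$
\Big(1-\frac1{C_0|\mathcal B|}\Big)^{n/2}\le\frac\varepsilon4 .
$$

We next bound the error in a computed step. Suppose that $\|\mu\|_S\le3|u|_1$. By (5.1), both $|\mathbf c|$ and $\sum_y|q_y|$ are at most $\Lambda^{C\ell}|u|_1$, and the inverse of each block matrix has norm at most $\Lambda^{C\ell}$. The coefficients of $g$ are at most $\Lambda^C|u|_1$. Lemmas 5.1 and 5.2 therefore show that the computed step differs from the exact one by at most $\Lambda^{C\ell}\eta|u|_1$ in the $S$-norm, provided $\Lambda^{C\ell}\eta$ is small.

Choose $\eta$ so that $n\Lambda^{C\ell}\eta\le\varepsilon/4$. This is possible with $\log(1/\eta)\lesssim L^3$. Projections do not increase the norm, so induction gives $\|\lambda_\ell-\mu\|_S\le(1+\varepsilon/4)|u|_1$ at every step. Hence the bound $\|\mu\|_S\le3|u|_1$ holds throughout. Lemma 2.1 now yields
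$$
\big(\mathbb E\|\lambda-\tilde\lambda\|_S^2\big)^{1/2}\le\tfrac34\varepsilon|u|_1 .
$$

To count operations, sort the spheres by dyadic size, and within each size by the grid cell of that size containing the center. By Lemma 3.2, each sphere has $O(1)$ candidates for contact, which lie in $O(1)$ cells. Thus the contacts are found in $N\operatorname{poly}(L)$ operations. Lemma 5.1 gives the same bound for the rest of the setup. Each step involves $\operatorname{poly}(L)$ unknowns, nodes, tree queries, and tree updates, and so costs $\operatorname{poly}(L)$ operations. The total is $N\operatorname{poly}(L)$.

Finally, let $\tilde{\mathbf F}$ consist of the force and torque integrals of $\tilde\lambda$. For any rigid data $\mathbf U'$ with solution $u'$,
$$
\mathbf U'\cdot(\mathbf F-\tilde{\mathbf F})=\langle\lambda-\tilde\lambda,u'\rangle\le\|\lambda-\tilde\lambda\|_S\,(\mathbf U'^tR\mathbf U')^{1/2}.
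$$
Thus $\|\mathbf F-\tilde{\mathbf F}\|_{R^{-1}}\le\|\lambda-\tilde\lambda\|_S$, while $\|\mathbf F\|_{R^{-1}}=|u|_1$. Since $\|R^{-1}\|\le\Lambda^C$, evaluating these integrals with the rule of Lemma 5.1 adds at most $\frac\varepsilon4|u|_1$ to the error. ∎

**Remark 5.4.** Theorems 3.4 and 5.3 also hold for the Laplace problem, with affine data in the latter. Take $G(x)=1/(4\pi|x|)$, and omit the pressure, the divergence constraint, and the quotient by the normals. In Lemma 4.2, use $M_t=I$ and, in a gap, $\hat g=g_i+\xi(g_j-g_i)$. No monomial is omitted from the basis. The remaining arguments are unchanged.

## 6. Conclusion

The one-level method of reflections is scalable when its corrections are ordered at random. With two-sphere corrections at near contacts, its rate is also independent of the gaps. The resulting algorithm solves the Laplace and Stokes resistance problems for spheres in nearly linear time.

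The result has limitations. The iteration is sequential, we have not optimized the exponent $q$, and we make no claim about practical running times. The constants depend on the ratio of neighboring radii through $\kappa$. We also do not treat the mobility problem, in which the forces are prescribed and the velocities are unknown.
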